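\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\upshape (\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Degree sums along directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove a conjecture of Shen from 2003, which states that an $n$-vertex digraph without sinks has girth at most $\lceil n/r\rceil$ if the out-degrees of the ends of each arc add up to at least $2r$. We also show that the conjecture holds up to an additive constant. This follows from our main result: every $n$-vertex digraph without sinks has, for each $\Delta>0$, a cycle $C$ with $\sum_{v\in V(C)}\min\{d^+(v),\Delta\}\le n+50\Delta$.
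\end{abstract}

\section{Introduction}
A digraph without sinks contains a cycle, and it is a basic problem to decide how short a cycle is forced when the out-degrees are large. The expected answer was formulated in 1978 by Caccetta and H\"aggkvist~\cite{CH}, who conjectured that every digraph with $n$ vertices and minimum out-degree $r\ge1$ has girth at most $\lceil n/r\rceil$. Even the case of triangles is open, where Hladk\'y, Kr\'al', and Norin~\cite{HKN} showed that minimum out-degree $0.3465n$ is enough. The conjecture is, however, known up to an additive constant. Chv\'atal and Szemer\'edi~\cite{CS} proved the bounds $2n/(r+1)$ and $n/r+2500$, and the constant was lowered to $304$ by Nishimura~\cite{Nishimura} and to $73$ by Shen~\cite{Shen02}. Recent preprints of Liu and of Arendacz, Grzesik, Kuc, and Sikora bring it down to $4$ and $5/2$, respectively (see the account in~\cite{AGHL}). The bipartite case was proved by Ning and, independently, by Ai, Gutin, Hao, and Liu~\cite{AGHL}. Many related problems are collected in the survey of Sullivan~\cite{Sullivan}.

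In this paper, we study what happens when the out-degrees are allowed to vary. Aharoni, Berger, Chudnovsky, Guo, and Zerbib~\cite{ABCGZ} showed that a digraph without sinks has girth at most $2\sum_v1/d^+(v)$, but this says little when many vertices have small out-degree. Shen~\cite{Shen03} (see also~\cite{Sullivan}) proposed that such vertices do no harm as long as the out-degrees are large on average along each arc, and proved this for $r=2$.

\begin{conjecture}[Shen]\label{conj:shen}
Let $D$ be an $n$-vertex digraph without sinks such that $d^+(u)+d^+(v)\ge 2r$ for every arc $uv$. Then $D$ has girth at most $\lceil n/r\rceil$.
\end{conjecture}

Two other strengthenings of the Caccetta--H\"aggkvist conjecture will be relevant here.
\begin{itemize}
\item Shen's deficiency conjecture (see~\cite{Sullivan}): If $D$ has $n$ vertices, no sinks, and girth $g$, then $n\ge r(g-1)+1-t(D,r)$, where $t(D,r)=\sum_v\max\{r-d^+(v),0\}$.
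\item The Ho\`ang--Reed conjecture~\cite{HR}: Every digraph with minimum out-degree $d$ has cycles $C_1,\ldots,C_d$, each of which meets the union of the earlier ones in at most one vertex.
\end{itemize}
The second conjecture is known for $d\le3$ (see~\cite{Welhan}) and for tournaments~\cite{HTY}. In general, the asymptotic solution of the Bermond--Thomassen conjecture by Bang-Jensen, Wang, and Wang~\cite{BWW} gives $(\frac12-o(1))d$ disjoint cycles.

We first settle Conjecture~\ref{conj:shen} in the negative, and show that its error is bounded.

\begin{theorem}\label{thm:shen}
Conjecture~\ref{conj:shen} is false for every integer $r\ge 8$. On the other hand, for all $r>0$, every digraph satisfying its hypothesis has girth at most $n/r+100$.
\end{theorem}

Our counterexamples are simple, and for large $r$ they can be chosen with girth at least $n/r+2-o(1)$. Using the bound of Arendacz, Grzesik, Kuc, and Sikora, the constant $100$ can be reduced to $6$ (see Proposition~\ref{prop:transfer}). The upper bound in Theorem~\ref{thm:shen} is a special case of our main result, which extends the additive Chv\'atal--Szemer\'edi theorem to arbitrary out-degrees.

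\begin{theorem}\label{thm:main}
Let $D$ be an $n$-vertex digraph without sinks and let $\Delta>0$. Then $D$ has a cycle $C$ such that
\[\sum_{v\in V(C)}\min\{d^+(v),\Delta\}\le n+50\Delta.\]
\end{theorem}

As a consequence, we may average the out-degrees over longer paths, and we obtain the deficiency conjecture up to an additive constant in the girth.

\begin{corollary}\label{cor:local}
Let $D$ be an $n$-vertex digraph without sinks and with girth $g$, and let $r>0$.
\begin{enumerate}
\item\label{cor:paths} If the out-degrees on every $\ell$-vertex path add up to at least $\ell r$, then $g\le n/r+50\ell$. For each $\ell\ge2$, this becomes false if $50$ is replaced with a constant smaller than $1$.
\item\label{cor:deficiency} $n\ge r(g-50)-t(D,r)$.
\end{enumerate}
\end{corollary}

Combined with a random partition of the vertex set, Theorem~\ref{thm:main} also gives almost as many cycles as Ho\`ang and Reed predict, provided that bounded overlaps are allowed.

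\begin{theorem}\label{thm:overlap}
For every $\varepsilon>0$ there is a constant $K$ with the following property. Every $n$-vertex digraph with minimum out-degree $d\ge K\log^3n$, where $n\ge2$, has cycles $C_1,\ldots,C_m$ with $m\ge(1-\varepsilon)d$, each of which meets the union of the earlier ones in at most $K$ vertices.
\end{theorem}

Theorem~\ref{thm:overlap} does not prove the Ho\`ang--Reed conjecture. It is of interest when the girth exceeds $K$, in which case the cycles are necessarily distinct. The number of cycles is asymptotically best possible, as shown by a long cycle with each vertex replaced with $d$ independent copies.

To prove Theorem~\ref{thm:main}, we regard out-degrees as lengths of arcs. We show that balls grow at almost unit rate up to a fixed fraction of the length of a shortest cycle, and compare this with a lower bound on the distances from a well-chosen vertex. We have not optimised the constant $50$. For digraphs of constant out-degree, the recent preprints mentioned above give better constants.

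\section{Proofs}
\subsection{Notation}
Digraphs are finite and non-empty, and have no loops or parallel arcs, although opposite arcs are allowed. Paths, walks, and cycles are directed, and the \textit{girth} is the least number of vertices on a cycle. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of $v$, and put $d^+(v)=|N^+(v)|$ and $d^+(v,S)=|N^+(v)\cap S|$. A subscript indicates the digraph when needed. A \textit{sink} is a vertex of out-degree $0$, the minimum out-degree of $D$ is $\delta^+(D)$, and $D[S]$ is the subdigraph induced by $S$.

For a function $w$ on the vertices, let $w(S)=\sum_{v\in S}w(v)$, and let $w(C)=w(V(C))$ for a cycle $C$. If the arcs have non-negative lengths, then the length of a walk is the sum of the lengths of its arcs, $\dist(u,v)\in[0,\infty]$ is the least length of a path from $u$ to $v$, and $B(u,t)=\{v:\dist(u,v)\le t\}$. We will often use that a closed walk with at least one arc contains a cycle. Logarithms are natural.

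\subsection{Tools}
We need two known results. The first is due to Aharoni, Berger, Chudnovsky, Guo, and Zerbib, and the second is the usual Chernoff bound for bounded random variables.

\begin{lemma}[\cite{ABCGZ}]\label{lem:abcgz}
Every digraph $D$ without sinks has girth at most $2\sum_{v\in V(D)}1/d^+(v)$.
\end{lemma}

\begin{lemma}\label{lem:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,b]$, let $0<\gamma\le1$, and let $\mu\ge\mathbb E[X]$. Then
\[\mathbb P\big(X\ge(1+\gamma)\mu\big)\le e^{-\gamma^2\mu/(3b)}\quad\text{and}\quad\mathbb P\big(X\le(1-\gamma)\mathbb E[X]\big)\le e^{-\gamma^2\mathbb E[X]/(3b)}.\]
\end{lemma}

The next lemma provides the vertex from which we will measure distances. The first step of its proof is the known passage from fractional feedback arc sets to the linear ordering relaxation (see Nutov and Penn~\cite{NP}), which we include for completeness.

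\begin{lemma}\label{lem:root}
Let $D$ be an $n$-vertex digraph with non-negative arc lengths in which every cycle has length at least $L>0$. Then there is a vertex $u$ such that every $S\subseteq V(D)\setminus\{u\}$ satisfies
\[\sum_{v\in S}\dist(u,v)\ge\frac Ln\binom{|S|+1}{2}.\]
\end{lemma}
\begin{proof}
Consider all assignments $x$ of non-negative lengths to the arcs of the complete digraph on $V=V(D)$ such that every cycle has $x$-length at least $L$, and $x(a,b)$ is at most the length of $ab$ whenever $ab$ is an arc of $D$. One such assignment keeps the lengths of $D$ and gives length $L$ to all other arcs. Choose $x$ with minimum total length, and put $x(a,a)=0$.

Replacing each $x(a,b)$ with the $x$-distance from $a$ to $b$ preserves both conditions. Hence, by minimality, $x$ satisfies the triangle inequality, and in particular $x(a,b)\le\dist(a,b)$. We claim that
\begin{equation}\label{eq:antisymmetric}
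x(a,b)+x(b,a)=L\quad\text{for all distinct }a,b\in V.
\end{equation}
The sum is at least $L$, so we may assume that $x(a,b)>0$. As $x(a,b)$ cannot be decreased, $ab$ lies on a cycle of $x$-length exactly $L$. The triangle inequality then gives $x(b,a)\le L-x(a,b)$, proving~\eqref{eq:antisymmetric}.

Choose $u$ so that $\sum_{z\in V}x(z,u)$ is minimum, and set $\sigma(z,v)=x(z,u)+x(u,v)-x(z,v)\ge0$. By the choice of $u$, we have $\sum_{z\in V}\sigma(z,v)\le n\cdot x(u,v)$ for every $v$. Moreover, \eqref{eq:antisymmetric} gives $\sigma(v,v)=L$ for $v\in S$, and $\sigma(z,v)+\sigma(v,z)=L$ for distinct $z,v\in S$. Therefore,
\[n\sum_{v\in S}\dist(u,v)\ge n\sum_{v\in S}x(u,v)\ge\sum_{z,v\in S}\sigma(z,v)=L|S|+L\binom{|S|}2=L\binom{|S|+1}{2}.\qedhere\]
\end{proof}

We deduce a version of Theorem~\ref{thm:main} which loses a factor of two and is tight for complete digraphs. It contains the bound $2n/(r+1)$ of~\cite{CS}. Through the duality used in Lemma~\ref{lem:weighted} below, it is also closely related to the fractional cycle packing theorem of~\cite{BWW}.

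\begin{lemma}\label{lem:two}
Every $n$-vertex digraph without sinks has a cycle $C$ with $\sum_{v\in V(C)}(d^+(v)+1)\le2n$.
\end{lemma}
\begin{proof}
Give each arc $ab$ length $d^+(a)+1$, and let $L$ be the least length of a cycle. Take $u$ from Lemma~\ref{lem:root}, and let $S=N^+(u)$ and $d=|S|\ge1$. Then $d(d+1)\ge\frac Ln\binom{d+1}2$, and so $L\le2n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Delta<1$, then any cycle will do, so let $\Delta\ge1$. Put $w(v)=\min\{d^+(v),\Delta\}>0$, give each arc $ab$ length $w(a)$, and let $L$ be the least length of a cycle. Suppose for a contradiction that $L>n+50\Delta$, and set
\[\lambda=1-\frac{2\Delta}L\quad\text{and}\quad\beta=\frac{1+16\Delta/L}{\lambda}.\]

\begin{claim}\label{claim:global}
For every vertex $u$ and every integer $1\le m\le\lambda L/8$, we have $|B(u,\beta m+2\Delta)|\ge m+1$.
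\end{claim}

We postpone the proof of the claim and first derive the contradiction. Let $u$ be given by Lemma~\ref{lem:root}, and let $M=\lfloor\lambda L/8\rfloor\ge1$. By Claim~\ref{claim:global}, there are distinct vertices $v_1,\ldots,v_M$, different from $u$, with $\dist(u,v_m)\le\beta m+2\Delta$ for each $m$. Thus
\[\frac Ln\binom{M+1}2\le\beta\binom{M+1}2+2\Delta M.\]
Since $M+1>\lambda L/8$, it follows that
\[\frac Ln\le\beta+\frac{4\Delta}{M+1}\le\frac{1+48\Delta/L}{\lambda}.\]
As $n<L$, this gives $L-2\Delta=\lambda L\le n+48\Delta$, a contradiction.

It remains to prove Claim~\ref{claim:global}. The lengths $w(v)$ may be of very different sizes, so we start by grouping arcs into steps of comparable length.

\begin{claim}\label{claim:local}
For every vertex $u$ there is a number $W(u)\in[\Delta,2\Delta]$ with $|B(u,W(u))|\ge1+\lambda W(u)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:local}]
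Let $t$ be the largest number in $[0,\Delta]$ with $|B(u,t)|\ge1+\lambda t$. It exists because $0$ has this property and $|B(u,t)|$ is non-decreasing in $t$. If $t=\Delta$, we are done. Otherwise, the set $S=B(u,t)$ satisfies $|S|\le|B(u,\Delta)|<1+\Delta$.

Some $v\in S$ has $d^+(v,S)\le2\Delta w(v)/L$. Indeed, if not, then $D[S]$ has no sinks, and Lemma~\ref{lem:two} gives a cycle $C$ with
\[\frac{2\Delta}Lw(C)<\sum_{v\in V(C)}d^+(v,S)\le2|S|-2<2\Delta,\]
contrary to $w(C)\ge L$. This vertex $v$ has at least $\lambda w(v)$ out-neighbours outside $S$, and so $|B(u,t+w(v))|\ge1+\lambda(t+w(v))$. By the maximality of $t$, we have $t+w(v)>\Delta$, and we can take $W(u)=t+w(v)$.
\end{proof}

The idea of applying Lemma~\ref{lem:abcgz} inside a ball, which we use next, comes from the work of Liu and of Ai, Gutin, Hao, and Liu on minimum out-degree conditions (see~\cite[Lemma 3.7]{AGHL}).

\begin{proof}[Proof of Claim~\ref{claim:global}]
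Let $D'$ be the digraph on $V(D)$ in which the out-neighbourhood of $v$ is $B(v,W(v))\setminus\{v\}$. By Claim~\ref{claim:local} and the definition of $L$, it has the following properties.
\begin{enumerate}[label=\upshape\textbf{A\arabic{enumi}}]
\item\label{A:1} $d^+_{D'}(v)\ge\lambda W(v)\ge\lambda\Delta$ for every vertex $v$.
\item\label{A:2} $D'$ has girth at least $L/(2\Delta)$.
\end{enumerate}
Fix $u$. We will choose radii $0=t_0<t_1<\ldots$ with $\Delta\le t_{i+1}-t_i\le2\Delta$. Write $B_i=B(u,t_i)$, where distances are still measured in $D$. Let $B_{-1}=B_{-2}=\emptyset$ and $b_i=|B_i|$, and note that $b_0=1$.

Suppose that $t_i$ has been chosen. If $b_i>\lambda L/8$, we stop. Otherwise, we claim that some $v\in B_i$ satisfies
\begin{equation}\label{eq:inner}
d^+_{D'}(v,B_i)\le\frac{8\Delta}L(b_i-b_{i-2}).
\end{equation}
Suppose not, so that in particular $D'[B_i]$ has no sinks. For $i\ge2$ we have $t_i\ge t_{i-2}+2\Delta$, so every vertex of $B_{i-2}$ has its whole $D'$-out-neighbourhood in $B_i$. Hence, by~\ref{A:1}, the vertices of $B_{i-2}$ contribute at most $b_{i-2}/(\lambda\Delta)\le L/(8\Delta)$ to the sum $\sum_{v\in B_i}1/d^+_{D'}(v,B_i)$. Since~\eqref{eq:inner} fails, the remaining $b_i-b_{i-2}$ vertices contribute less than $L/(8\Delta)$. Lemma~\ref{lem:abcgz} now contradicts~\ref{A:2}.

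Pick $v$ satisfying~\eqref{eq:inner} and set $t_{i+1}=t_i+W(v)$. As $N^+_{D'}(v)\subseteq B_{i+1}$, \ref{A:1} gives
\[b_{i+1}\ge b_i+\lambda(t_{i+1}-t_i)-\frac{8\Delta}L(b_i-b_{i-2}).\]
Summing over $0\le i<j$, and using $\sum_{i=0}^{j-1}(b_i-b_{i-2})=b_{j-1}+b_{j-2}\le2b_j$, we obtain
\begin{equation}\label{eq:radius}
t_j\le\beta b_j
\end{equation}
whenever $t_j$ is defined. Since $t_j\ge j\Delta$ and $b_j\le n$, the process stops, and so its last ball has more than $\lambda L/8$ vertices.

Given $1\le m\le\lambda L/8$, let $j$ be the last index with $b_j\le m$. Then $b_{j+1}\ge m+1$, and~\eqref{eq:radius} gives $t_{j+1}\le t_j+2\Delta\le\beta m+2\Delta$, as required.
\end{proof}
This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proofs of Corollary~\ref{cor:local} and Theorem~\ref{thm:shen}}
For integers $\ell\ge2$ and $k,s,t\ge1$, define a digraph $F(\ell,k,s,t)$ as follows. For each $i\in\mathbb Z_{ks+1}$, take a set $X_i$ of $t$ vertices and a path $P_i$ on $\ell-1$ vertices, all disjoint. Add all arcs from $X_i$ to the first vertex of $P_i$, and all arcs from the last vertex of $P_i$ to $X_{i+1}\cup\ldots\cup X_{i+s}$. For $\ell=2$, these are unbalanced circular bipartite digraphs of the kind used, for other purposes, by Seymour and Spirkl~\cite{SS} and by Bai and Manoussakis~\cite{BM}.

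A cycle which passes through $j$ of the paths has $j\ell$ vertices. Along it, the index advances by a positive multiple of $ks+1$ that is at most $js$. Hence $j\ge k+1$, and $F(\ell,k,s,t)$ has girth at least $(k+1)\ell$.

\begin{proof}[Proof of Corollary~\ref{cor:local}]
For~\ref{cor:paths}, let $w(v)=\min\{d^+(v),\ell r\}$, and note that every $\ell$-vertex path still has weight at least $\ell r$. By Theorem~\ref{thm:main}, there is a cycle $C$ with $w(C)\le n+50\ell r$. We may assume that $|V(C)|\ge\ell$. Summing over the $|V(C)|$ paths formed by $\ell$ consecutive vertices of $C$ gives $w(C)\ge r|V(C)|$, and so $g\le n/r+50\ell$.

For the second assertion of~\ref{cor:paths}, fix $\ell$ and $k$, let $r\to\infty$, and take $F(\ell,k,s,s)$ with $s=\lceil\sqrt{\ell r}\rceil$. Every $\ell$-vertex path contains the last vertex of some $P_i$, whose out-degree is $s^2\ge\ell r$. The order is $n=(ks+1)(s+\ell-1)=(k\ell+o(1))r$, so the girth is at least $n/r+\ell-o(1)$.

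For~\ref{cor:deficiency}, apply Theorem~\ref{thm:main} with $\Delta=r$, and observe that every cycle $C$ satisfies $\sum_{v\in V(C)}\min\{d^+(v),r\}\ge rg-t(D,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shen}]
The upper bound is Corollary~\ref{cor:local}\ref{cor:paths} with $\ell=2$. Now let $r\ge8$ and $t=\lceil r/2\rceil$. In $F(2,1,4,t)$, each $P_i$ is a single vertex, which sends arcs to all of $X\setminus X_i$, where $X=X_0\cup\ldots\cup X_4$. Since $|X|=5t\ge2r+t$, we can delete vertices of $X$ until exactly $2r-1+t$ remain.

In the resulting digraph, the vertices of $X$ have out-degree $1$ and the other five vertices have out-degree at least $2r-1$. Each arc has one end of each kind, so the hypothesis of Conjecture~\ref{conj:shen} holds. The order is $2r+4+\lceil r/2\rceil\le3r$, but the girth is at least $4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:overlap}}
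We first turn Theorem~\ref{thm:main} into a statement about arbitrary vertex weights. A similar reduction to a minimal support appears in~\cite[Lemma 2.3]{AGHL}.

\begin{lemma}\label{lem:weighted}
Let $D$ be a digraph on a vertex set $V$ with $\delta^+(D)\ge s>0$, and let $w:V\to[0,M]$. Then $D$ has a cycle $C$ with $w(C)\le w(V)/s+50M$.
\end{lemma}
\begin{proof}
As $D$ has finitely many cycles, we may assume by continuity that $w$ is positive and rational. For a non-empty set $A\subseteq V$, consider the linear program which minimises $\sum_{v\in A}w(v)f(v)$ over all $f:A\to[0,\infty)$ such that $f(N^+(v)\cap A)\ge1$ for every $v\in A$. Say that $A$ is \textit{cheap} if this program is feasible and has value at most $w(V)/s$. Taking $f=1/s$ shows that $V$ is cheap.

Let $A$ be a minimal cheap set. The support of an optimal solution is again cheap, so it is all of $A$. By duality and complementary slackness, there is thus a rational function $y:A\to[0,\infty)$ with
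\[y(A)\le w(V)/s\quad\text{and}\quad y(N^-(v)\cap A)=w(v)\text{ for all }v\in A.\]
Choose a positive integer $q$ such that $qy$ is integral. Form a digraph with $qy(v)$ copies of each $v\in A$, and with an arc from each copy of $v$ to each copy of $u$ whenever $uv$ is an arc of $D$. It has $qy(A)>0$ vertices, and each copy of $v$ has out-degree $qw(v)\in(0,qM]$. By Theorem~\ref{thm:main}, it has a cycle whose out-degrees add up to at most $qy(A)+50qM$. Read backwards, this cycle projects to a closed walk in $D$ of weight at most $y(A)+50M$, which contains the required cycle.
\end{proof}

In the next lemma, $R$ consists of vertices that have been used before and may be used again, and $H$ consists of the vertices of the new cycle that will remain available.

\begin{lemma}\label{lem:random}
Let $0<\gamma\le1/100$, let $D$ be a digraph with $\delta^+(D)\ge s>0$, and let $R\subseteq V(D)$ satisfy $|R|\le s/\gamma^2$. Then there is a random pair $(C,H)$, where $C$ is a cycle and $V(C)\cap R\subseteq H\subseteq V(C)$, such that
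\begin{enumerate}
\item\label{random:size} $|H\setminus R|\le2/\gamma$ and $|H\cap R|\le2/\gamma^3$ always hold, and
\item $\mathbb P(v\in V(C)\setminus H)\le(1+51\gamma)/s$ for every vertex $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the minimax theorem, it is enough to find, for each $z:V(D)\to[0,\infty)$ with $z(V(D))=s$, a pair $(C,H)$ of the given form which satisfies~\ref{random:size} and $z(V(C)\setminus H)\le1+51\gamma$.

Let $w(v)=\gamma^3$ for $v\in R$, and $w(v)=\min\{z(v),\gamma\}$ otherwise. Then $w(V(D))\le(1+\gamma)s$, so Lemma~\ref{lem:weighted} gives a cycle $C$ with $w(C)\le1+51\gamma\le2$. Let $H$ be the set of vertices $v$ of $C$ with $v\in R$ or $z(v)>\gamma$. Then~\ref{random:size} holds as $w(C)\le2$, and $z$ agrees with $w$ on $V(C)\setminus H$.
\end{proof}

Splitting the vertex set at random in order to find disjoint cycles goes back to Alon~\cite{Alon}, and the idea of sampling a cycle from a fractional solution inside a random class is from~\cite{BWW}.

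\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
We may assume that $\varepsilon<1$. Let $\gamma=\varepsilon/120$ and $K=\gamma^{-9}$, and let $D$ be a digraph as in the statement. We build a sequence of cycles $C_1,\ldots,C_m$ and a partition $U\cup R$ of the vertices they cover, so that the following properties hold.
\begin{enumerate}[label=\upshape\textbf{B\arabic{enumi}}]
\item\label{B:1} Each cycle meets the union of the earlier ones in at most $2/\gamma^3\le K$ vertices.
\item\label{B:2} $|R|\le2m/\gamma$.
\item\label{B:3} $U\ne V(D)$ and $\delta^+(D-U)\ge d-(1+60\gamma)m$.
\end{enumerate}
These hold for the empty sequence, so it suffices to extend the sequence whenever $m<(1-\varepsilon)d$. In that case, let
\[\delta=\lceil d-(1+60\gamma)m\rceil\ge60\gamma d,\quad a=\gamma^{-3}\log n,\quad T=\lfloor\delta/a\rfloor,\quad s=(1-\gamma)\delta/T.\]
Then $T\ge1$ and $a\le\delta/T\le2a$, and~\ref{B:2} gives $|R|\le\delta/(30\gamma^2)$. For each $v\notin U$, fix a set $N_v$ of exactly $\delta$ out-neighbours of $v$ outside $U$.

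Place each vertex outside $U$ into one of the sets $V_1,\ldots,V_T$, independently and uniformly at random. For $v\notin U$ and $1\le i\le T$, Lemma~\ref{lem:chernoff} shows that each of the conditions
\[s\le|N_v\cap V_i|\le(1+\gamma)\frac{\delta}{T}\quad\text{and}\quad|R\cap V_i|\le\frac{\delta}{15\gamma^2T}\]
fails with probability at most $2e^{-\gamma^2a/3}\le2n^{-40}$. There are at most $2n^2$ conditions, so we may fix a partition satisfying all of them. Then each $V_i$ is non-empty, $\delta^+(D[V_i])\ge s$, and $|R\cap V_i|\le s/\gamma^2$.

Independently for each $i$, choose a pair $(C_{m+i},H_i)$ by applying Lemma~\ref{lem:random} to $D[V_i]$ and $R\cap V_i$, and put $U_i=V(C_{m+i})\setminus H_i$. For $v\notin U$, the random variables $|N_v\cap U_i|$ are independent, lie in $[0,3a]$, and have expectation at most
\[\frac{(1+\gamma)(1+51\gamma)}{1-\gamma}\le1+55\gamma.\]
Since $T\ge\delta/(2a)\ge30\gamma d/a$ and $d\ge\gamma^{-9}\log^3n$, Lemma~\ref{lem:chernoff} gives
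\[\mathbb P\Big(\sum_{i=1}^T|N_v\cap U_i|>(1+60\gamma)T\Big)\le e^{-\gamma^2T/(9a)}\le n^{-3}.\]
Fix an outcome in which this event occurs for no $v\notin U$. Append $C_{m+1},\ldots,C_{m+T}$ to the sequence, add the sets $U_i$ to $U$, and add the sets $H_i$ to $R$.

The new cycles are pairwise disjoint and meet the old ones only in the old set $R$. Hence~\ref{B:1} and~\ref{B:2} follow from Lemma~\ref{lem:random}\ref{random:size}. Finally, each $N_v$ keeps at least $\delta-(1+60\gamma)T>0$ vertices outside the new set $U$, which gives~\ref{B:3}.
\end{proof}

\section{Concluding remarks}
In the special case of Conjecture~\ref{conj:shen}, any additive bound for the Caccetta--H\"aggkvist conjecture can be transferred directly by means of Lemma~\ref{lem:two}.

\begin{proposition}\label{prop:transfer}
Let $c\ge1$ be such that every digraph $G$ without sinks has girth at most $|V(G)|/\delta^+(G)+c$. Then every digraph satisfying the hypothesis of Conjecture~\ref{conj:shen} has girth $g<n/r+2c+1$.
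\end{proposition}
\begin{proof}
We may assume that $g\ge3$. Let $D^2$ be the digraph which joins each vertex $v$ to the vertices that it reaches in one or two steps. Write $b=d^+(v)$ and $a+b=d^+_{D^2}(v)$. We claim that $a+b\ge2r(1-1/g)$.

We may suppose that $a+b<2r$. Then every $u\in S=N^+(v)$ has $d^+(u,S)\ge d^+(u)-a\ge2r-b-a>0$. The average of $d^+$ on any cycle of $D[S]$ is at least $\max\{r,2r-b\}$, so Lemma~\ref{lem:two} gives $\max\{r,2r-b\}-a\le2b/g$. If $b\le r$, then $a+b\ge2r-2b/g$, and if $b\ge r$, then $a+b\ge r+(1-2/g)b$. The claim follows in both cases.

As $D^2$ has girth at least $g/2$, we obtain $(g-2c)(1-1/g)\le n/r$, and thus $g<n/r+2c+1$.
\end{proof}

With the value $c=5/2$ of Arendacz, Grzesik, Kuc, and Sikora, the best additive constant in Theorem~\ref{thm:shen} lies between $2$ and $6$. We have not decided Conjecture~\ref{conj:shen} for $3\le r\le7$. We believe that the lower bound $2$ is the truth, and propose the following sharp form of Theorem~\ref{thm:main}, which would also imply the Caccetta--H\"aggkvist conjecture and Shen's deficiency conjecture.

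\begin{conjecture}
For every positive integer $\Delta$, every $n$-vertex digraph without sinks has a cycle $C$ with $\sum_{v\in V(C)}\min\{d^+(v),\Delta\}<n+\Delta$.
\end{conjecture}

Finally, for disjoint cycles one can bound the order of a minimal counterexample by contracting arcs~\cite{Alon,BWW}. This does not work for overlapping cycles, since a shared vertex may correspond to a long shared path in the original digraph.

\begin{question}
Does Theorem~\ref{thm:overlap} hold for all $d\ge K$, regardless of $n$?
\end{question}

\end{document}
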